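\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{notation}[teo]{Notation}
\newtheorem{ex}[teo]{Example}

\begin{document}
\title[Algebraic approximation preserving dimension: a short proof]
{A short proof of algebraic approximation preserving dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrarotti, Fortuna and Wilson showed that a closed semialgebraic germ of
positive codimension has algebraic approximations of every order with the same
dimension as the germ. We give a short proof, based only on textbook facts about
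semialgebraic sets. We first approximate by a hypersurface, and then find an
algebraic set of the right dimension inside it.
\end{abstract}

\maketitle

\section{Introduction}

Two closed subanalytic subsets $A$, $B$ of $\R^n$ through the origin $O$ are called
$s$-equivalent, in symbols $A\sim_s B$, when the sets they cut on the sphere of
radius $r$ about $O$ are at Hausdorff distance $o(r^s)$. Ferrarotti, Fortuna and
Wilson introduced this relation in \cite{FFW-SNS}, and in a series of papers they
studied which of its classes contain an algebraic set.

Some subanalytic classes contain none \cite{FFW-germs}. The class of a semialgebraic
set $A$ of positive codimension always contains one \cite{FFW-SNS}, but the set
constructed in that paper may have larger dimension than $A$: a half-line in $\R^3$,
for instance, may be replaced by a thin cuspidal surface around it.

In \cite[Theorem 4.1]{FFW-dim} the same authors showed that the dimension can be
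preserved; theirs is the only earlier proof known to us. It proceeds by induction on
$d=\dim_O A$. A transversality argument reduces the problem to sets defined by
inequalities and by $n-d$ equations of generically maximal rank. The inequalities are
then removed one at a time. At each step the distance and the rank are controlled by
means of horn neighbourhoods, geodesic distances and several \L ojasiewicz inequalities.

The proof given here (Theorem \ref{main}) rests on the observation that the dimension
need not be controlled during the construction, because it can be corrected
afterwards. Let $Y$ be any algebraic set with $Y\sim_s A$. Send each point of $A$ to a
nearest point of $Y$ on the same sphere. If this is done semialgebraically, the image
has dimension at most $d$, and so does its Zariski closure. This closure lies in $Y$,
so it approximates $A$ at least as well as $Y$ does. If $Y$ has dimension $n-1$ at
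$O$, we get dimension exactly $d$ by first enlarging the image to the $d$-skeleton of
a triangulation of $Y$.

We do not quote \cite{FFW-SNS} for the existence of $Y$, but prove it in Section
\ref{hyper}. There we work on one sphere at a time, with an equation depending on a
small parameter $t$, so that compactness and the intermediate value theorem suffice.
Then we set $t=\|x\|^{2N}$. No induction on the dimension, no rank condition and no
result of the papers above is used in the proof. Only the semianalytic Corollary
\ref{semian} relies on \cite{FFW-semi}, as it does in \cite{FFW-dim}.

Several ingredients are borrowed. The recursion \eqref{rec} is a variant of the
recursion $g_{i+1}=g_i^2-h_{i+1}^m$ of \cite{FFW-dim}, which comes from
\cite{FFW-SNS}; in \cite{FFW-dim} too its zeros are found by a change of sign. Trading
inequalities for squares is an older device, used by Motzkin and Pecker (see
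\cite{Pecker}). Taking a Zariski closure inside an algebraic approximation is the last
step of the proof in \cite{FFW-dim}, where it is applied to a set whose dimension is
known from the rank conditions. Hausdorff approximation by one-parameter families is
also a familiar tool; see \cite{BL} and \cite[Theorem 5.3]{KPV}. What we add is the
correction of the dimension by nearest points and a skeleton, and the reduction of the
construction of $Y$ to an argument on a fixed sphere.

\section{Basic notions and semialgebraic tools}

We write $S_r$ for the sphere $\{\|x\|=r\}$ in $\R^n$, $D$ for the Hausdorff distance
between non-empty compact sets, and $V(P)$ for the real zero set of a polynomial $P$.
The local dimension $\dim_O A$ is the dimension of the intersection of $A$ with a
sufficiently small ball about $O$. ``For small $r$'' means for all $r$ in some interval
$(0,r_0)$.

\begin{defi}
Let $s\geq 1$ be real. Two closed subanalytic sets $A,B\subseteq\R^n$ containing $O$
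are \emph{$s$-equivalent}, written $A\sim_s B$, if $O$ is isolated in both, or if it is
isolated in neither and
$$D(A\cap S_r,B\cap S_r)=o(r^s)\qquad\text{as } r\to 0.$$
\end{defi}

If $O$ is a non-isolated point of a semialgebraic set $A$, then $A$ meets $S_r$ for
small $r$, because $\{\|x\| \mid x\in A\}$ is a finite union of points and intervals.

We use the following standard facts; the numbers refer to \cite{BCR}.
\begin{enumerate}
\item[(F1)] A set defined by a first-order formula in terms of semialgebraic sets is
semialgebraic (Tarski--Seidenberg, 2.2.4).
\item[(F2)] A closed semialgebraic set is a finite union of sets of the form
$\{p_1\geq 0,\dots,p_m\geq 0\}$, where the $p_i$ are polynomials (2.7.2).
\item[(F3)] A semialgebraic set has the same dimension as its Zariski closure (2.8.2).
A map with semialgebraic graph, continuous or not, does not increase dimension (2.8.8).
\item[(F4)] A compact semialgebraic set is semialgebraically homeomorphic to a finite
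simplicial complex, in such a way that finitely many given semialgebraic subsets
correspond to unions of open simplices (9.2.1).
\end{enumerate}

The passage from a fixed sphere to the germ at $O$ will be made by the next lemma, an
elementary and well-known statement of \L ojasiewicz type.

\begin{lem}\label{exponent}
Let $T\subseteq\R^2$ be semialgebraic. Suppose that for small $r$ there is $t_r>0$ with
$\{r\}\times(0,t_r)\subseteq T$. Then there is an integer $N\geq 1$ such that
$(r,r^{2N})\in T$ for small $r$.
\end{lem}

\begin{proof}
Membership in $T$ is determined by the signs of finitely many non-zero polynomials.
Write each of them as $t^e\,(a(r)+t\,b(r,t))$, with $a,b$ polynomials and $a\neq 0$.
Take $2N$ larger than the order of vanishing at $0$ of every $a$. For small $r$ and
$0<t\leq r^{2N}$ we then have $|t\,b(r,t)|<|a(r)|$, so all our polynomials have
constant sign on the segment $\{r\}\times(0,r^{2N}]$. This segment meets $T$ by
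hypothesis, hence it lies in $T$.
\end{proof}

\section{Presentations and approximating hypersurfaces}\label{hyper}

Throughout this section $A\subset\R^n$ is a closed semialgebraic set with empty
interior, and $O$ is a non-isolated point of $A$. In particular $n\geq 2$. We cut $A$
into pieces and write down one equation for each piece.

\begin{defi}
A \emph{piece} of $A$ is a set presented as
$$U=\{f=0,\ h_1>0,\dots,h_q>0\},$$
where $q\geq 1$ and $f,h_1,\dots,h_q$ are polynomials such that $f$ is not the zero
polynomial and
\begin{equation}\label{relax}
\{f=0,\ h_1\geq 0,\dots,h_q\geq 0\}\subseteq A.
\end{equation}
\end{defi}

\begin{lem}\label{pieces}
The set $A$ is a finite union of pieces.
\end{lem}

\begin{proof}
By (F2) it is enough to cover a subset $\{p_1\geq 0,\dots,p_m\geq 0\}$ of $A$. For each
$J\subseteq\{1,\dots,m\}$ let $f=\sum_{i\in J}p_i^2$, and let the $h_j$ be the constant
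$1$ and the $p_i$ with $i\notin J$. These polynomials satisfy \eqref{relax}, and the
corresponding sets $U$ cover the given subset. If $f$ is the zero polynomial, then $U$
is open in $\R^n$ and contained in $A$, so it is empty and can be discarded.
\end{proof}

\begin{notation}
Given a piece $U$ as above, define for $x\in\R^n$ and $t>0$
\begin{equation}\label{rec}
g_0(x,t)=f(x),\qquad g_j(x,t)=\frac{g_{j-1}(x,t)^2}{t}-h_j(x)\quad (j=1,\dots,q).
\end{equation}
By induction, $t^{2^j-1}g_j$ is a polynomial in $(x,t)$.

For $a\in S_r$ and $\eps>0$, the \emph{cap} with centre $a$ and radius $\eps$ is
$C(a,\eps)=\{x\in S_r \mid \|x-a\|<\eps\}$. Caps are connected, since $n\geq 2$.
\end{notation}

\begin{lem}\label{sphere}
Let $U$ be a piece of $A$. Fix $r,\eps>0$, and suppose that $f$ does not vanish
identically on $S_r$. Then for small $t$ the following hold:
\begin{enumerate}
\item[(a)] if $x\in S_r$ and $g_q(x,t)=0$, then $C(x,\eps)$ meets $A$;
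\item[(b)] if $a\in U\cap S_r$, then $g_q(\cdot,t)$ takes both positive and negative
values on $C(a,\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise there are $t_\nu\to 0^+$ and $x_\nu\in S_r$ such that
$g_q(x_\nu,t_\nu)=0$ and $C(x_\nu,\eps)\cap A=\emptyset$. We may assume that $x_\nu$
converges to a point $x\in S_r$, and then $x\notin A$. By \eqref{rec},
$$g_{j-1}(x_\nu,t_\nu)^2=t_\nu\,\bigl(g_j(x_\nu,t_\nu)+h_j(x_\nu)\bigr).$$
Suppose that $g_j(x_\nu,t_\nu)\to 0$. The last factor is non-negative and tends to
$h_j(x)$, so $h_j(x)\geq 0$ and $g_{j-1}(x_\nu,t_\nu)\to 0$. Applying this for
$j=q,\dots,1$ in turn, we find that all $h_j(x)\geq 0$ and that $f(x)=0$. By
\eqref{relax} $x\in A$, a contradiction.

\smallskip
(b) The bounded set $U\cap S_r$ is covered by finitely many caps of radius $\eps/2$
with centres in $U\cap S_r$, and every cap of radius $\eps$ with centre in $U\cap S_r$
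contains one of them. So it suffices to fix $a\in U\cap S_r$ and to show that
$g_q(\cdot,t)$ takes both signs on $C(a,\eps/2)$ for small $t$.

Since all $h_j(a)>0$, there are a cap $W\subseteq C(a,\eps/2)$ with centre $a$ and
constants $c,M>0$ such that $c\leq h_j\leq M$ on $W$ for all $j$. The function $f$ is
analytic on the connected manifold $S_r$, so it does not vanish identically on $W$.
After decreasing $c$, we have $|f|\geq c$ at some point of $W$.

Fix $t$ with $0<t\leq c^2/(M+c)$. Suppose that $g_{j-1}=0$ at one point of $W$ and
$|g_{j-1}|\geq c$ at another; this is true for $j=1$, as $f(a)=0$. At these two points
we have, respectively,
$$g_j\leq -c\qquad\text{and}\qquad g_j\geq \frac{c^2}{t}-M\geq c.$$
Since $W$ is connected, $g_j$ also has a zero in $W$, so our supposition holds for
$g_j$. By induction each of $g_1,\dots,g_q$ takes both signs on $W$.
\end{proof}

\begin{prop}\label{hypersurface}
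For every real $s\geq 1$ there is an algebraic set $Y\subset\R^n$ through $O$ with
$Y\sim_s A$ and $\dim_O Y=n-1$.
\end{prop}

\begin{proof}
Fix an integer $k>s$. Write $A$ as a finite union of pieces (Lemma \ref{pieces}) and
keep only those that accumulate at $O$. There is at least one, and together they cover
$A\cap S_r$ for small $r$.

Let $U$ be one of them. Let $T$ be the set of pairs $(r,t)$ of positive numbers for
which (a) and (b) of Lemma \ref{sphere} hold with $\eps=r^k$. It is semialgebraic by
(F1). On some line through $O$ the polynomial $f$ has only finitely many zeros, so $f$
vanishes identically on at most finitely many spheres $S_r$. Hence Lemma \ref{sphere}
shows that $T$ satisfies the hypothesis of Lemma \ref{exponent}. Take $N$ as in that
lemma, and let $P_U(x)$ be the polynomial obtained by substituting $t=\|x\|^{2N}$ in
$t^{2^q-1}g_q(x,t)$. On $S_r$ it is a positive multiple of $g_q(\cdot,r^{2N})$.
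Therefore, for small $r$:
\begin{enumerate}
\item[(a$'$)] every zero of $P_U$ on $S_r$ is within $r^k$ of $A\cap S_r$;
\item[(b$'$)] for every $a\in U\cap S_r$, the polynomial $P_U$ takes both signs on
$C(a,r^k)$, and so has a zero there.
\end{enumerate}
Let $Y$ be the union of the sets $V(P_U)$. By (a$'$) and (b$'$), for small $r$ the set
$Y\cap S_r$ is non-empty and $D(A\cap S_r,Y\cap S_r)\leq r^k$. Thus $O\in Y$ and
$Y\sim_s A$.

It remains to compute the dimension. By (b$'$), any open ball $B$ about $O$ contains
points $u,v$ with $P_U(u)<0<P_U(v)$. Every sufficiently small translate of the segment
$[u,v]$ then meets $V(P_U)\cap B$. So the orthogonal projection of $V(P_U)\cap B$ to the
hyperplane $(v-u)^\perp$ has interior points, and $\dim (V(P_U)\cap B)\geq n-1$ by (F3).
Equality holds because $P_U$ is not the zero polynomial.
\end{proof}

\section{Main result}

We now extract from the hypersurface an algebraic subset of the required dimension.

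\begin{teo}\label{main}
Let $A\subset\R^n$ be a closed semialgebraic set of positive codimension that contains
$O$, and let $s\geq 1$ be real. Then some algebraic set $Z\subset\R^n$ satisfies
$Z\sim_s A$ and $\dim_O Z=\dim_O A$.
\end{teo}

\begin{proof}
Let $d=\dim_O A$. If $d=0$, take $Z=\{O\}$. So let $1\leq d\leq n-1$. After
intersecting $A$ with a small closed ball about $O$, we have $\dim A=d$. Then $A$ has
empty interior and $O$ is not isolated in it. Let $Y$ be given by Proposition
\ref{hypersurface}. Choose $R>0$ such that both $A$ and $Y$ meet $S_r$ for
$0\leq r\leq R$, where $S_0=\{O\}$, and put $B=\{\|x\|\leq R\}$.

For $a\in A\cap B$, the points of $Y\cap S_{\|a\|}$ nearest to $a$ form a non-empty
compact set. Let $\varphi(a)$ be its least element in the lexicographic order. The
graph of $\varphi$ is semialgebraic by (F1). By (F3), the semialgebraic set
$A'=\varphi(A\cap B)\subseteq Y\cap B$ has dimension at most $d$.

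By (F4), triangulate $Y\cap B$ so that $O$ is a vertex and $A'$ is a union of open
simplices. Let $K\subseteq Y\cap B$ be the union of all simplices of dimension at most
$d$. Then $A'\subseteq K$. Since $\dim_O Y\geq d$, the point $O$ is a vertex of a simplex
of dimension at least $d$, and hence of a face of dimension exactly $d$. Thus
$\dim_O K=\dim K=d$.

Let $Z$ be the Zariski closure of $K$. By (F3),
$$d=\dim_O K\leq\dim_O Z\leq \dim Z=\dim K=d.$$
Since $Y$ is algebraic, we have $A'\subseteq Z\subseteq Y$. Let $0<r\leq R$ and put
$\eta=D(A\cap S_r,Y\cap S_r)$. Every point of $Z\cap S_r$ lies in $Y$, so it is within
$\eta$ of $A\cap S_r$. Every $a\in A\cap S_r$ is within $\eta$ of the point
$\varphi(a)\in Z\cap S_r$. Therefore
$$D(A\cap S_r,Z\cap S_r)\leq D(A\cap S_r,Y\cap S_r)=o(r^s),$$
that is, $Z\sim_s A$.
\end{proof}

\begin{rem}
The argument applies to any algebraic set $Y\sim_s A$, and to any skeleton of dimension
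between $\dim_O A$ and $\dim_O Y$. So, whenever $\dim_O A\leq e\leq\dim_O Y$, there is an
algebraic set $Z\subseteq Y$ with $Z\sim_s A$ and $\dim_O Z=\dim Z=e$.
\end{rem}

The main theorem of \cite{FFW-semi} states that, for every $s\geq 1$, a closed
semianalytic set through $O$ is $s$-equivalent to a closed semialgebraic set with the
same dimension at $O$. Applying Theorem \ref{main} to the latter set, in a small closed
ball about $O$, we recover \cite[Corollary 4.3]{FFW-dim}:

\begin{cor}\label{semian}
Theorem \ref{main} remains true with ``semianalytic'' in place of ``semialgebraic''.
\end{cor}

\begin{ex}
Consider the half-line $A=\{x_1^2+x_2^2=0,\ x_3\geq 0\}$ in $\R^3$. This presentation is
used in \cite{FFW-dim} to explain why the equations are changed there before the
construction begins. Here it can be kept. The piece $A\setminus\{O\}$, with
$f=x_1^2+x_2^2$ and $h_1=x_3$, gives the surface
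$$Y=\{(x_1^2+x_2^2)^2=\|x\|^{2N}x_3\}.$$
It meets $S_r$ in a horizontal circle of radius at most $r^{(2N+1)/4}$ in the upper
hemisphere, so $Y\sim_s A$ as soon as $2N+1>4s$. All points of this circle are equally
near to $(0,0,r)$, and $\varphi$ selects the one with $x_1<0$ and $x_2=0$. The algebraic
curve
$$\{x_2=0,\ x_1^4=(x_1^2+x_3^2)^N x_3\}$$
contains $A'$ and lies in $Y$, and so it is $s$-equivalent to $A$.
\end{ex}

\end{document}
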